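\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Z{\mathcal{Z}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\bA{\mathbb{A}}
\def\ZZ{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\fin{\mathrm{fin}}
\def\op{\mathrm{op}}
\def\eps{\varepsilon}
\def\lrar{\longrightarrow}
\DeclareMathOperator{\Alg}{Alg}
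\DeclareMathOperator{\coAlg}{coAlg}
\DeclareMathOperator{\BiMod}{BiMod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Barc}{Bar}
\DeclareMathOperator{\Cobar}{Cobar}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\FunL}{\Fun^{\mathrm{L}}_{\V}}

\title{Higher jets of enriched categories and corings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz, Nuiten and Prasma described the tangent category and the cotangent complex of an enriched category $\C$ in terms of $\C$-bimodules. We extend their theorem to every order of Goodwillie calculus. Over an arbitrary presentably monoidal base, $n$-jets of enriched categories at $\C$ are equivalent to $\bA_n$-coalgebras in $n$-jets of $\C$-bimodules, and the arity $n$ cannot be lowered. Their theorem is the case $n=1$. For enrichment in spaces, connective spectra and similar bases we also prove a version in which no approximation is taken: sufficiently connected functors $\D \lrar \C$ are equivalent to sufficiently connected corings over $\C$, in a range which is sharp.
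\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic method for studying an object $X$ of an $\infty$-category $\Y$ is to approximate the objects lying over $X$ by linear ones. In the formalism initiated by Quillen and recast by Lurie~\cite[\S 7.3]{HA}, the linear objects form the \textbf{tangent $\infty$-category} $\T_X\Y=\Sp(\Y_{/X})$. The linearization of $X$ itself is the \textbf{cotangent complex} $L_X$, which corepresents Quillen cohomology. The main theorem of Harpaz, Nuiten and Prasma~\cite{HNP} computes both when $X$ is a category $\C$ enriched in a sufficiently nice symmetric monoidal model category. The tangent category at $\C$ agrees with the tangent category of $\C$-bimodules at the mapping bimodule $\Map_\C$, and $L_\C$ corresponds to $L_{\Map_\C}[-1]$.

In Goodwillie calculus, linearization is the first of an infinite sequence of approximations. A spectrum object is a reduced excisive functor on finite pointed spaces. More generally, for a small $\infty$-category $\K$ with finite colimits and a terminal object, let $J^n(\K,\Y_{/X})$ be the $\infty$-category of $n$-excisive functors $\K \lrar \Y_{/X}$ which preserve the terminal object. We call these the \textbf{$n$-jets} of $\Y$ at $X$. Jets of order $n \geq 2$ detect composition, and so the comparison between categories and bimodules does not extend to them. The purpose of this paper is to determine what replaces it.

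The answer uses the bimodule $\C \otimes_\D \C$ associated to a functor $\D \lrar \C$. This is a \textbf{coring} over $\C$, that is, a coalgebra in the monoidal $\infty$-category $\BiMod_\C$, whose unit is $\Map_\C$. Jets of bimodules at $\Map_\C$ can be tensored as well, by applying the $n$-excisive approximation $P_n$ to the pointwise product. Recall that an $\bA_n$-coalgebra is a counital coalgebra whose structure is only specified in arities $\leq n$. Our main result is the following.

\begin{thm}[{\ref{t:jets}, \ref{c:An}, \ref{e:arity}}]\label{t:A}
Let $\V$ be a presentably monoidal $\infty$-category, $\C$ a $\V$-enriched $\infty$-category, $\K$ as above and $n \geq 1$. Set $\J=J^n(\K,(\BiMod_\C)_{/\Map_\C})$. Then $F \mapsto P_n(\C \otimes_F \C)$ and the forgetful functor give equivalences
$$ J^n(\K,\Cat(\V)_{/\C}) \overset{\simeq}{\lrar} \coAlg(\J) \overset{\simeq}{\lrar} \coAlg_{\bA_n}(\J). $$
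For every $n \geq 2$ the statement is false in general with $\bA_{n-1}$ in place of $\bA_n$.
\end{thm}

The base $\V$ need not be symmetric, stable or differentiable, and $\K$ need not be pointed. The unit of $\J$ is terminal, so an $\bA_1$-coalgebra is just an object of $\J$. The case $n=1$ hence gives back both parts of the theorem of~\cite{HNP}, at the level of underlying $\infty$-categories (see~\cite{Hau} for the passage from model categories).

\begin{cor}[{\ref{c:tangent}}]
For all $\V$ and $\C$ there is an equivalence $\T_\C\Cat(\V) \simeq \T_{\Map_\C}\BiMod_\C$, which sends $L_\C$ to $L_{\Map_\C}[-1]$.
\end{cor}

One step further, a $2$-jet of categories is a $2$-jet of bimodules with a counital comultiplication, subject to no associativity condition. When $\V$ is the $\infty$-category $\cS$ of spaces we have $(\BiMod_\C)_{/\Map_\C} \simeq \Fun(\Tw(\C),\cS)$. Theorem~\ref{t:A} then describes the $n$-jets of $\Cat_\infty$ at $\C$ as $\bA_n$-coalgebras in $\Fun(\Tw(\C),J^n(\K,\cS))$, extending the twisted arrow description of~\cite{HNP}.

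It is natural to ask whether $\D \mapsto \C \otimes_\D \C$ is an equivalence before any approximation is taken. This is false in general, but it holds in a range. We call $\V$ \textbf{projectively generated} if it has a set of objects $g$, containing the unit, for which the functors $\Map(g,-)$ preserve geometric realizations and are jointly conservative. Examples are spaces, connective spectra, connective complexes over a commutative ring, and presheaves under Day convolution. A map in $\V$ is \textbf{$k$-connected} if each $\Map(g,-)$ sends it to a map with $(k-1)$-connected fibers. A \textbf{$k$-connected extension} of $\C$ is an essentially surjective functor $\D \lrar \C$ which is $k$-connected on mapping objects. A coring is called $k$-connected if its counit is.

\begin{thm}[{\ref{t:connected}, \ref{e:sharp}}]\label{t:B}
Let $\V$ be projectively generated. Let $k \geq 2$, or $k \geq 1$ if $\V$ is additive. Then $\D \mapsto \C \otimes_\D \C$ is an equivalence from the $\infty$-category of $k$-connected extensions of $\C$ to that of $(k+1)$-connected corings over $\C$. The bounds on $k$ are sharp for spaces and for connective spectra, respectively.
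\end{thm}

In particular, an $\infty$-category with homotopy $(2,1)$-category $\C$ is the same as a $3$-connected coring over $\C$, and a connective dg-category with $\mathrm{H}_0$ identified with $\C$ is the same as a $2$-connected coring over $\C$.

We prove Theorem~\ref{t:B} first. To deduce Theorem~\ref{t:A}, where there is no notion of connectivity, we apply Theorem~\ref{t:B} to a Day convolution category and transport the conclusion by means of a class of $P_n$-equivalences which every functor preserves.

\subsection{Relation to other work}
The computation of~\cite{HNP} has been extended to $(\infty,2)$-categories~\cite{HNP2}, $(\infty,n)$-categories~\cite{Kos}, enriched operads~\cite{Hoa} and stable $\infty$-categories~\cite{HNS}. These extensions concern tangent categories, that is, the case $n=1$. We are not aware of an earlier description of the higher jets of enriched categories.

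The adjunction between categories over $\C$ and corings is a form of Tannaka duality. It goes back to the formal theory of monads~\cite{Str}; see~\cite{Pri} for dg-categories. On functors with a section it reduces to Lurie's bar-cobar adjunction. In stable settings, bar-cobar equivalences under nilpotence or connectivity hypotheses are due to Francis--Gaitsgory~\cite{FG}, Ching--Harper~\cite{CH} and Heuts~\cite{Heu}. When $\V$ is stable and $\K$ is pointed, Theorem~\ref{t:A} is close to the nilpotent duality of~\cite{FG}. The main points here are that the base may be unstable and that no section is assumed.

For $\V=\cS$, Theorem~\ref{t:B} is related to two classical results. The case $\C=\ast$ is the recognition principle for loop spaces, which is treated as a Koszul duality in~\cite{BP}. The case $\C=[1]$ contains an unpointed analogue of the desuspension theorem of Hopkins~\cite{Hop} and Klein--Schw\"anzl--Vogt~\cite{KSV}. The use of the higher Blakers--Massey theorem to control cobar constructions is taken from this line of work; see also~\cite{CH,BH}.

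\section{The abstract jet formalism}

This section collects the facts about jets that we shall need. In \S\ref{s:strong} we introduce strong $n$-equivalences. In \S\ref{s:monoidal} we study the tensor product of jets and show that their coalgebra structures are determined in arities $\leq n$.

\subsection{Jets and strong equivalences}\label{s:strong}
By a \textbf{source} we mean a small $\infty$-category $\K$ with finite colimits and a terminal object $\ast$. Examples are the finite spaces $\cS^\fin$, and $\K_\ast=\K_{\ast/}$ for any source $\K$. A functor is \textbf{reduced} if it preserves the terminal object. For $\Y$ with finite limits, $J^n(\K,\Y) \subseteq \Exc^n(\K,\Y)$ denotes the full subcategory of reduced $n$-excisive functors. Both are presentable if $\Y$ is.

For $x \in \K$ and $U \in \cS^\fin$ let $x \star U= x \amalg_{U \otimes x}(U \otimes \ast)$ be the join. It preserves pushouts and terminal objects in each variable, and $x \star \emptyset=x$. For a functor $F$ on $\K$ put $F_U=F(-\star U)$. If $F$ is $n$-excisive, then so are each $F_U$ and the functor $U \mapsto F_U$. Thus every jet $F$ is the value at $\emptyset$ of a jet
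$$ F_\bullet: \cS^\fin \lrar J^n(\K,\Y). $$

For space-valued functors, the reflection $P_n$ onto $n$-excisive functors is left exact. It is given by $\colim_m T_n^m$, where $T_nF(x)=\lim_{\emptyset \neq U \subseteq [n]}F(x \star U)$, and it inverts $F \lrar T_nF$; see~\cite{Go3} and~\cite[\S 6.1.1]{HA}. In particular, it commutes with restriction along any functor of sources which preserves pushouts and the terminal object.

\begin{defn}
Let $\Y$ be any $\infty$-category. A map $f$ in $\Fun(\K,\Y)$ is a \textbf{strong $n$-equivalence} if $P_n\Map(y,f)$ is an equivalence for every $y \in \Y$.
\end{defn}

These maps satisfy two-out-of-three, and a strong $n$-equivalence between $n$-excisive functors is an equivalence. Parts (2), (4) and (5) of the next lemma are variants of~\cite[Proposition 3.1]{AC} and~\cite[Lemma 3.1]{Go3}.

\begin{lem}\label{l:strong}
Let $\K$ be a source.
\begin{enumerate}
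\item If $f$ is a strong $n$-equivalence and $F$ is $n$-excisive, then $\Map(f,F)$ is an equivalence.
\item Postcomposition with any functor $\Phi:\Y \lrar \Z$ preserves strong $n$-equivalences.
\item A map is a strong $n$-equivalence if its restriction to $\K_\ast$ is one.
\item Suppose that $\Y$ has finite colimits and a terminal object. Let $\alpha:\Phi \lrar \Phi'$ be a map of functors $\Y \lrar \Z$ which, for some fixed $m$, is an equivalence on all objects $y \star U_1 \star \dots \star U_m$ with the $U_i$ nonempty finite sets. Then $\alpha F$ is a strong $n$-equivalence for every reduced $F:\K \lrar \Y$ and every $n$.
\item Let $f:A \lrar A'$ be a map of functors $\K^{n+1} \lrar \Z$ which is an equivalence whenever one variable is terminal. Then its restriction to the diagonal is a strong $n$-equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) and (2), replace $\Y$ by a small full subcategory containing all the values involved. The Yoneda embedding of $\Y$ turns $f$ into a $P_n$-equivalence and $F$ into an $n$-excisive functor, which gives (1). Each functor $\Map(z,\Phi(-))$ is a colimit of corepresentable ones, and $P_n$-equivalences are closed under colimits, which gives (2).

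Restriction to $\K_\ast$ commutes with $P_n$. It is conservative on $n$-excisive functors, because these satisfy $F \simeq T_nF$ and $x \star U$ admits a base point when $U \neq \emptyset$. This gives (3).

For (4) and (5) we may assume $\Z=\cS$. Observe that if the canonical map of arrows $f \lrar T_n^mf$ factors through an arrow which is an equivalence, then $P_nf$ is a retract of an equivalence, and hence an equivalence. In (4), the maps $F(x) \star U \lrar F(x \star U)$ provide such a factorization
$$ \alpha F \lrar (T_n^m\alpha)F \lrar T_n^m(\alpha F). $$
In (5), the map from $A(x,\dots,x)$ to $\lim_U A(x \star U,\dots,x \star U)$ factors, naturally in $A$ and $x$, through
$$ \lim_{\emptyset \neq U \subseteq [n]} A\big(x \star (U \cap \{0\}),\dots,x \star (U \cap \{n\})\big). $$
Every term of this limit has a terminal variable, so $f$ induces an equivalence on it.
\end{proof}

\begin{lem}\label{l:loops}
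Let $\Y$ have finite limits, let $f$ be a map in $\Y$ and let $F \in J^n(\cS^\fin,\Y)$. If $\Map(f,\Omega^2F(U))$ is an equivalence for every pointed finite space $U$, then $\Map(f,F(\emptyset))$ is an equivalence.
\end{lem}
\begin{proof}
Consider the map $\phi=\Map(f,F(-))$ in $J^n(\cS^\fin,\cS)$. By Lemma~\ref{l:strong}(3) it suffices to show that it is a strong $n$-equivalence on $\cS^\fin_\ast$. There it is a map of reduced functors to $\cS_\ast$. Let $\Phi$ be the functor sending a pointed space to its simply connected cover. By assumption $\Phi\phi$ is an equivalence. A join of three nonempty spaces is simply connected, so Lemma~\ref{l:strong}(4) applies to $\Phi \lrar \mathrm{id}$ with $m=2$. We conclude by two-out-of-three.
\end{proof}

\subsection{Tensor products of jets}\label{s:monoidal}
Let $\B$ be presentably monoidal with unit $\one$, and let $P_n:\Fun(\K,\B) \lrar \Exc^n(\K,\B)$ be the left adjoint of the inclusion. The maps it inverts form the strongly saturated class generated by the maps $f \otimes b$, where $b \in \B$ and $f$ is a $P_n$-equivalence in $\Fun(\K,\cS)$. This has two consequences.

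First, $f \times Z$ is a $P_n$-equivalence for every $Z:\K \lrar \cS$. Hence $P_n$ is compatible with the pointwise tensor product. It follows that $\Exc^n(\K,\B)$ is presentably monoidal, that $P_n$ is monoidal, and that algebras in $\Exc^n(\K,\B)$ are $n$-excisive functors to $\Alg(\B)$; see~\cite[Proposition 2.2.1.9]{HA}.

Second, restriction along a functor of sources preserving pushouts and the terminal object commutes with $P_n$. It therefore induces a monoidal functor on $\Exc^n(-,\B)$ which preserves limits and colimits. This applies to $\{\ast\} \lrar \K$, to $\K_\ast \lrar \K$ and to $-\star U$. The latter restrictions assemble into a monoidal functor
\begin{equation}\label{e:family}
(-)_\bullet:\Exc^n(\K,\B) \lrar \Fun(\cS^\fin,\Exc^n(\K,\B))
\end{equation}
which preserves limits and colimits.

The $\infty$-category $\J=J^n(\K,\B_{/\one})$ is the fiber over $\one$ of evaluation at $\ast$. It is hence monoidal, and its unit is terminal. Its algebras and coalgebras are the augmented algebras and the coalgebras of $\Exc^n(\K,\B)$ whose value at $\ast$ is the trivial one.

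The \textbf{gap map} of a cube is the map from its initial vertex to the limit of the remaining ones.

\begin{pro}\label{p:nilpotent}
For $j>n$ and $M_1,\dots,M_j \in \J$, the $j$-cube obtained by tensoring the arrows $M_i \lrar \one$ is Cartesian in $\J$.
\end{pro}
\begin{proof}
Let $\gamma$ be its gap map, and let $\gamma(U_1,\dots,U_j)$ be the gap map for the objects $(M_i)_{U_i}$. If some $U_i$ is a point then $(M_i)_{U_i} \simeq \one$, so $\gamma(U_1,\dots,U_j)$ is an equivalence. By Lemma~\ref{l:strong}(5), $U \mapsto \gamma(U,\dots,U)$ is a strong $(j-1)$-equivalence. Since~\eqref{e:family} is monoidal and preserves limits, this is the map $\gamma_\bullet$. Its source and target are $n$-excisive, hence $(j-1)$-excisive. So $\gamma_\bullet$ is an equivalence, and so is $\gamma=\gamma_\emptyset$.
\end{proof}

We recall Stasheff's filtration from~\cite[\S 4.1.4 and \S 4.1.6]{HA}, in dual form. In any monoidal $\infty$-category we have $\coAlg \simeq \lim_j \coAlg_{\bA_j}$, and an $\bA_1$-coalgebra is an object $M$ with a map to the unit. For $j \geq 2$, the space of extensions of an $\bA_{j-1}$-structure on $M$ to an $\bA_j$-structure is the space of solutions of a lifting problem. On the left is the boundary inclusion of the associahedron, a disc of dimension $j-2$. On the right is the gap map
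\begin{equation}\label{e:stasheff}
\Map(M,M^{\otimes j}) \lrar \lim_{S \subsetneq \{1,\dots,j\}}\Map(M,M^{\otimes S}).
\end{equation}

\begin{cor}\label{c:An}
The forgetful functor $\coAlg(\J) \lrar \coAlg_{\bA_n}(\J)$ is an equivalence.
\end{cor}
\begin{proof}
By Proposition~\ref{p:nilpotent}, the map~\eqref{e:stasheff} is an equivalence for $j>n$, both in $\J$ and in $\Fun([1],\J)$. The forgetful functor is therefore an equivalence on spaces of objects and on spaces of arrows.
\end{proof}

\section{Enriched categories and corings}

Our aim in this section is to prove Theorem~\ref{t:B}. We construct the comparison adjunction in \S\ref{s:coring} and relate it to the bar construction in \S\ref{s:bar}. The connectivity estimates are established in \S\ref{s:estimates} and applied in \S\ref{s:connected}.

\subsection{The coring of a functor}\label{s:coring}
Fix a presentably monoidal $\infty$-category $\V$. Let $\Cat(\V)$ be the presentable $\infty$-category of complete $\V$-enriched $\infty$-categories~\cite{GH}, which we call $\V$-categories. We use the following facts about enriched presheaves from~\cite{Hin,RZ}.

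The Yoneda embedding $\C \lrar \cP(\C)$, $x \mapsto h_x$, is fully faithful. For a presentable right $\V$-module $\N$, it identifies the $\infty$-category $\FunL(\cP(\C),\N)$ of colimit preserving $\V$-linear functors with that of $\V$-functors $\C \lrar \N$. A functor $p:\D \lrar \C$ induces an adjunction $p_! \dashv p^*$ in which both functors are $\V$-linear and preserve colimits. We write
$$ \B=\BiMod_\C=\FunL(\cP(\C),\cP(\C)), \qquad \X=\Cat(\V)_{/\C}. $$
Composition makes $\B$ presentably monoidal, with unit $\one=\Map_\C$. Limits, colimits and equivalences in $\B$ are determined on the values $M(x,y)=(Mh_y)(x) \in \V$.

For $H \in \coAlg(\B)$ let $\cP(\C)^H$ be the presentable $\V$-module of $H$-comodules. This is an Eilenberg--Moore object, and so a weighted limit (see~\cite{RV}). Hence $\FunL(\N,\cP(\C)^H)$ is the $\infty$-category of $H$-comodules in $\FunL(\N,\cP(\C))$. The canonical resolution by cofree comodules gives
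\begin{equation}\label{e:tot}
\Hom^H(Y,Z) \simeq \Tot \Hom(Y,H^{\bullet}Z)
\end{equation}
for the mapping objects in $\V$, where the codegeneracies are induced by the counit $\eps:H \lrar \one$.

\begin{defn}
Let $R(H)=\C \times_{\cP(\C)}\cP(\C)^H \in \X$ be the $\V$-category whose objects are the objects $x$ of $\C$ together with an $H$-comodule structure on $h_x$.
\end{defn}

\begin{lem}\label{l:adjunction}
The functor $R:\coAlg(\B) \lrar \X$ has a left adjoint $Q$, which sends $p:\D \lrar \C$ to $p_!p^*=\C \otimes_\D \C$.
\end{lem}
\begin{proof}
A map $\D \lrar R(H)$ over $\C$ is a lift of $p_!$ to $\cP(\C)^H$, that is, an $H$-comodule structure on $p_!$. Since $\Map(p_!,Mp_!) \simeq \Map(p_!p^*,M)$ for $M \in \B$, the bimodule $p_!p^*$ is a coendomorphism object of $p_!$. By the dual of~\cite[\S 4.7.1]{HA} it is a coalgebra which corepresents comodule structures on $p_!$.
\end{proof}

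Note that $Q$ is reduced. The forgetful functor $\coAlg(\B) \lrar \B_{/\one}$ creates colimits, so its composite with $Q$ has a right adjoint, which we denote by $\Lambda:\B_{/\one} \lrar \X$.

\subsection{Pointed objects and the bar construction}\label{s:bar}
An object of $\X_\ast$ is a functor $p:\D \lrar \C$ with a section $s$. It determines an augmented algebra $G(\D)=s^*s_!$ in $\B$, with values $\Map_\D(sx,sy)$. Conversely, an algebra $A \in \Alg(\B)$ has a Kleisli category $\C_A$, with $\cP(\C_A) \simeq \LMod_A(\cP(\C))$. By the monadicity theorem of~\cite{RZ}, this identifies algebras in $\B$ with essentially surjective functors out of $\C$. We obtain an adjunction
$$ \C_{(-)}:\Alg(\B)_{/\one} \rightleftarrows \X_\ast:G $$
whose counit $\C_{G\D} \lrar \D$ is the inclusion of the full subcategory on the essential image of $s$.

\begin{lem}\label{l:kleisli}
For every reduced $F:\K \lrar \X_\ast$ and every $n$, the counit $\C_{GF} \lrar F$ is a strong $n$-equivalence. In particular, $G$ is fully faithful on $J^n(\K,\X_\ast)$.
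\end{lem}
\begin{proof}
Every object of a colimit of $\V$-categories comes from one of the terms, since the inclusion of the full subcategory of such objects acquires a section. For a nonempty finite set $U$, the join $\D \star U$ is the pushout in $\X_\ast$ of $U$ copies of $p$, and each term maps to it through the section $\C \lrar \D \star U$. This section is thus essentially surjective, and Lemma~\ref{l:strong}(4) applies with $m=1$. The last claim follows from Lemma~\ref{l:strong}(1).
\end{proof}

\begin{lem}\label{l:shift}
For $\D \in \X_\ast$ there is a natural equivalence $\Omega^2\D \simeq \Lambda\Omega G(\D)$, where $G(\D)$ is regarded as a pointed object of $\B_{/\one}$.
\end{lem}
\begin{proof}
Let $q:\D' \lrar \C$ be an object of $\X$. The space $\Map_\X(\D',\Lambda G\D) \simeq \Map_{/\one}(q_!q^*,s^*s_!)$ is the fiber of $\Map(s_!q_!,s_!q_!) \lrar \Map(q_!,q_!)$ over the identity. In other words, it is the space of endomorphisms of $sq$ in the $\infty$-category of lifts of $q$ to $\D$. The space $\Map_\X(\D',\Omega\D)$ is the subspace of automorphisms. We thus obtain a natural pointed monomorphism $\Omega\D \lrar \Lambda G\D$. It becomes an equivalence after looping, and $\Lambda$ commutes with $\Omega$.
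\end{proof}

Now let $\E$ be any monoidal $\infty$-category with geometric realizations and totalizations. We shall use the bar-cobar adjunction
$$ \Barc:\Alg(\E)_{/\one} \rightleftarrows \coAlg(\E)_{\one/}:\Cobar $$
of~\cite[\S 5.2.2]{HA} through the following properties; see~\cite[\S 3.4]{BCN} and~\cite[\S 4.1]{BB}.
\begin{enumerate}
\item[(B1)] $\Barc(A)=\one \otimes_A \one$ corepresents left comodule structures on $\one \in \RMod_A(\E)$. The underlying object of $\Cobar(H)$ is $\Tot H^{\otimes \bullet}$.
\item[(B2)] A monoidal functor $\phi$ induces natural maps $\Barc \phi \lrar \phi\Barc$ and $\phi\Cobar \lrar \Cobar\phi$, which are mates and are compatible with composition of monoidal functors. The first is an equivalence if $\phi$ preserves geometric realizations, and the second if $\phi$ preserves totalizations. In $\Fun(\I,\E)$ the adjunction is computed pointwise.
\end{enumerate}

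\begin{lem}\label{l:bar}
For $\E=\B$ the bar-cobar adjunction is the composite of $\C_{(-)} \dashv G$ with the adjunction induced by $Q \dashv R$ on pointed objects.
\end{lem}
\begin{proof}
By~\cite[\S 4.8.4]{HA} there is a natural equivalence of left $\B$-modules
$$ \FunL(\LMod_A(\cP(\C)),\cP(\C)) \simeq \RMod_A(\B). $$
For $p:\C_A \lrar \C$ induced by the augmentation, it sends $p_!$ to $\one$. By (B1) and the proof of Lemma~\ref{l:adjunction}, $Q(\C_A)$ and $\Barc(A)$ corepresent the same functor, naturally in $A$.
\end{proof}

\subsection{Connectivity estimates}\label{s:estimates}
For the rest of this section $\V$ is projectively generated, and $g$ ranges over the chosen generators. A map of bimodules is $c$-connected if all its values are. Put $\delta=0$ if $\V$ is additive and $\delta=1$ otherwise, and fix $k \geq \delta+1$.

A cube is $c$-Cartesian if its gap map is $c$-connected, and $c$-coCartesian is defined dually. We need Goodwillie's higher Blakers--Massey theorem~\cite[Theorem 2.5]{Go2}. Suppose that for each nonempty set $T$ of directions, the $T$-face at the initial vertex of a $j$-cube of spaces is $c(T)$-coCartesian, with $c$ monotone. Then the cube is $c$-Cartesian, where $c$ is the minimum of $1-j+\sum_\alpha c(T_\alpha)$ over all partitions $\{T_\alpha\}$ of the set of directions.

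\begin{lem}\label{l:cube}
Let $\D$ be a $\V$-category and let $\Phi:(\BiMod_\D)^j \lrar \V$ preserve geometric realizations in each variable. If $f_i$ is a $c_i$-connected map of bimodules, with $c_i \geq 1$, then the cube $\Phi(f_1,\dots,f_j)$ is $\big(\delta+\sum_i(c_i-\delta)\big)$-Cartesian.
\end{lem}
\begin{proof}
For a $c$-connected map $f:M \lrar N$, let $N_m$ be the cotensor of $M$ with $\sk_c\Delta^m$ in bimodules over $N$. Then $M \lrar N_m$ is an equivalence for $m \leq c$, and we claim that $|N_\bullet| \simeq N$. This can be checked after applying the functors $\Map(g,(-)(x,y))$, and then fiberwise. It becomes the statement that $\Map(\sk_c\Delta^\bullet,Z)$ has contractible realization when $Z$ is $(c-1)$-connected. The matching maps of this simplicial space are $Z \lrar \Map(\partial\Delta^m,Z)$ for $m \leq c$ and equivalences for $m>c$. They are surjective on components, so it is a hypercovering of the point, and the claim follows from~\cite[\S 6.5.3]{HTT}.

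Resolve each $f_i$ in this way. The cube $\Map(g,\Phi(f_1,\dots,f_j))$ becomes the realization of a $j$-fold simplicial cube. In a multidegree with $m_i \leq c_i$ for some $i$, the latter is degenerate in direction $i$, and hence coCartesian. A map of simplicial spaces which is $(r-m)$-connected in each degree $m$ has $r$-connected realization~\cite[\S 2]{ER}. Realizing one direction at a time, and starting from the fact that every map is $(-1)$-connected, we find that the cube is $(\sum_i(c_i+1)-1)$-coCartesian. The same argument applies to its faces. By the Blakers--Massey theorem it is $(1-j+\sum_ic_i)$-Cartesian.

If $\V$ is additive, $\Map(g,-)$ lifts to a realization preserving functor to connective spectra. The same resolution shows that the total cofiber of the resulting cube of spectra is $\sum_i(c_i+1)$-connective. Its total fiber is then $\sum_ic_i$-connective.
\end{proof}

We shall also use the following standard estimate. If the $j$'th matching map of a cosimplicial space is $c$-connected, then $\Tot_j \lrar \Tot_{j-1}$ is $(c-j)$-connected, being a base change of the pullback-cotensor of that map with $\partial\Delta^j \lrar \Delta^j$.

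\begin{lem}\label{l:homs}
If $H$ is a $(k+1)$-connected coring, then $R(H) \lrar \C$ is $k$-connected on mapping objects.
\end{lem}
\begin{proof}
By~\eqref{e:tot}, the maps in question are $\Tot \lrar \Tot_0$ for cosimplicial objects with terms $H^{\otimes j}(x,y)$. The $j$'th matching map is the gap map of the cube $\eps^{\otimes j}(x,y)$. By Lemma~\ref{l:cube}, $\Tot_j \lrar \Tot_{j-1}$ is $(\delta+j(k-\delta))$-connected. This number is at least $k$ and tends to infinity with $j$.
\end{proof}

The next lemma allows us to work without sections.

\begin{lem}\label{l:objects}
If $H$ is a $(k+1)$-connected coring, then every representable presheaf $h_x$ admits an $H$-comodule structure.
\end{lem}
\begin{proof}
Let $\Delta_+$ be the monoidal category of finite ordinals $\langle j \rangle=\{1,\dots,j\}$, $j \geq 0$, with its universal algebra $\langle 1 \rangle$. Through $H$ it acts on the opposite of the full subcategory of $\cP(\C)$ spanned by the objects $H^jh_x$. After passing to presheaves of spaces, $h_x$ acquires an endomorphism algebra $E$ in $\Fun(\Delta_+^\op,\cS)$, with respect to Day convolution, and
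$$ E\langle j \rangle=\Map(h_x,H^jh_x)=\Map(1_\V,H^{\otimes j}(x,x)). $$
By~\cite[\S 4.7.1]{HA}, a comodule structure on $h_x$ is an algebra map to $E$ from the presheaf represented by $\langle 1 \rangle$, which is the terminal algebra.

The Reedy model structure on simplicial presheaves on $\Delta_+$ is monoidal, and all its objects are cofibrant. By~\cite[Theorem 4.1.8.4]{HA} we may hence represent $E$ by a Reedy fibrant strict monoid. Its matching map $E\langle j \rangle \lrar M_jE$ models the gap map of $\Map(1_\V,\eps^{\otimes j}(x,x))$, which is at least $2j$-connected by Lemma~\ref{l:cube}. It now suffices to map a levelwise contractible strict monoid $W$ to $E$. We use the monoid of cubes familiar from the coherent nerve.

Identify $\Delta_+^\op$ with the category of intervals $[j]$ and endpoint preserving monotone maps. Let $W[j]$ be the nerve of the poset of subsets of $[j]$ containing $0$ and $j$. This is a point for $j=0$ and the cube $(\Delta^1)^{j-1}$ otherwise. It is functorial by direct image and forms a monoid under concatenation. Call a simplex $S_0 \subseteq \dots \subseteq S_r$ of $W[j]$ a \textbf{generator of length $j$} if $j \geq 1$, $S_0=\{0,j\}$ and $S_r=[j]$. These are exactly the simplices outside the boundary of the cube. By restricting to $S_r$ and cutting at the points of $S_0$, every simplex of $W$ is uniquely of the form $\iota_*(w_1\cdots w_t)$, with $\iota$ injective and the $w_i$ generators. The simplices for which all $w_i$ have length $\leq j$ form a submonoid $W^{(j)}$, and $W^{(0)}$ is the initial monoid.

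Suppose that $\phi:W^{(j-1)} \lrar E$ has been constructed. It determines compatible maps $\partial W[j] \lrar E\langle j \rangle$ and $W[j] \lrar M_jE$. Since $W[j]$ has dimension $j-1$, there is a diagonal filler $W[j] \lrar E\langle j \rangle$. This defines $\phi$ on the generators of length $j$, and we put
$$ \phi(\iota_*(w_1\cdots w_t))=\iota_*(\phi(w_1)\cdots\phi(w_t)). $$
By uniqueness of the normal form, $\phi$ is multiplicative and commutes with injections of intervals. It is simplicial because the filler extends the given map on $\partial W[j]$. Finally, a surjection out of a concatenation of intervals is a concatenation of surjections, and $\phi$ commutes with surjections on generators because the filler lifts the given map to $M_jE$. So $\phi$ is a map of monoids $W^{(j)} \lrar E$. The union over $j$ is the desired map.
\end{proof}

\subsection{Connected extensions}\label{s:connected}

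\begin{thm}\label{t:connected}
The adjunction $Q \dashv R$ restricts to an equivalence between $k$-connected extensions of $\C$ and $(k+1)$-connected corings over $\C$.
\end{thm}
\begin{proof}
By Lemmas~\ref{l:homs} and~\ref{l:objects}, $R$ sends $(k+1)$-connected corings to $k$-connected extensions. Conversely, let $p:\D \lrar \C$ be a $k$-connected extension and put $T=p^*p_!$. The unit $\eta:\Map_\D \lrar T$ has values $\Map_\D(x,y) \lrar \Map_\C(px,py)$, so it is $k$-connected. By Lemma~\ref{l:cube} with $j=1$, so are the values of $p_!\eta$. Since $p_!\eta$ is a section of $\eps p_!$, the latter has $(k+1)$-connected values. As $p$ is essentially surjective, $Q(\D)$ is $(k+1)$-connected.

We next consider the unit $\D \lrar RQ(\D)$. By~\eqref{e:tot}, on mapping objects it is the coaugmentation of the cosimplicial object $T^{\bullet+1}(x,y)$. The map to $\Tot_{j-1}$ is the gap map of the cube of cofaces $\eta^{\otimes j}(x,y)$, and so is $(\delta+j(k-\delta))$-connected. Letting $j$ grow, we see that the unit is fully faithful. By Lemma~\ref{l:homs}, for any two comodule structures on $h_x$ the identity of $h_x$ lifts to a map between them, which is then an equivalence. Here we use that $1_\V$ is one of the generators. Since $p$ is essentially surjective, so is the unit.

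It remains to treat the counit $f:H'=QR(H) \lrar H$ at a $(k+1)$-connected coring $H$. By the above, $H'$ is $(k+1)$-connected and $R(f)$ is an equivalence. The first fact implies that $f$ is $1$-connected. We assume that $f$ is $m$-connected, with $m \geq 1$, and show that it is $(m+1)$-connected.

Fix a generator $g$ and objects $x,y \in \C$, and choose $H'$-comodule structures on $h_x$ and $h_y$. Then~\eqref{e:tot} gives a map of cosimplicial spaces
$$ X'^{\bullet}=\Map(g,H'^{\otimes\bullet}(x,y)) \lrar X^\bullet=\Map(g,H^{\otimes\bullet}(x,y)) $$
which is an equivalence in degree $0$ and on totalizations. Choose a point of $\Tot X'$ and let $F^\bullet$ be the fiber over its image. Then $\Tot F$ and $F^0$ are contractible, and $\Tot_1F \simeq \Omega F^1$. The map $\Tot X' \lrar X^0$ is surjective on components and $X^1 \lrar X^0$ is bijective on components. So every fiber of $\Map(g,f(x,y))$ occurs as $F^1$ for some choice of point.

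The $j$'th matching map of $F^\bullet$ is a base change of the gap map of the $(j+1)$-cube $\eps'^{\otimes j} \lrar \eps^{\otimes j}$, evaluated on $g,x,y$. Factor this map of $j$-cubes into $j$ steps, each replacing one factor $H'$ by $H$. Viewed as a map of cubes in direction $i$, the $i$'th step has a degenerate target, and its source is $\eps^{\otimes(i-1)} \otimes f \otimes \eps'^{\otimes(j-i)}$. By Lemma~\ref{l:cube} this source is $c_j$-Cartesian, where
$$ c_j=m+(j-1)(k+1-\delta) \geq m+2(j-1). $$
Hence each step, and with it the composite, is $c_j$-Cartesian~\cite[Propositions 1.6 and 1.8]{Go2}. It follows that $\Tot_jF \lrar \Tot_{j-1}F$ is $(m+j-2)$-connected, so that $\ast \simeq \Tot F \lrar \Omega F^1$ is $m$-connected. As $F^1$ is connected, it is $m$-connected. This completes the induction, and $f$ is an equivalence.
\end{proof}

\begin{example}[Sharpness of the range]\label{e:sharp}
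Let $\V=\cS$ and $\C=[1]$. Let $\D$ be obtained from $[1]$ by replacing the mapping space from $0$ to $1$ by a noncontractible acyclic space $Z$. This is a $1$-connected extension. The value of $Q(\D)$ at $(0,1)$ is the classifying space of $\D$, that is, the unreduced suspension of $Z$, which is contractible. The other values also agree with those of $\Map_\C$. So $Q$ sends $\D \lrar \C$ to an equivalence, and the theorem fails for $k=1$.

For connective spectra it fails for $k=0$. The projection $\ZZ \times \ZZ \lrar \ZZ$ defines a $0$-connected extension, and $\ZZ \otimes_{\ZZ \times \ZZ}\ZZ \simeq \ZZ$.
\end{example}

\section{Jets of enriched categories}

We now return to an arbitrary presentably monoidal base. In \S\ref{s:formal} we deduce from Theorem~\ref{t:connected} that the cobar construction is fully faithful on coalgebras of jets. Theorem~\ref{t:A} is proved in \S\ref{s:main}, and \S\ref{s:examples} treats the cotangent complex and some examples.

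\subsection{Bar-cobar duality for jets}\label{s:formal}

\begin{pro}\label{p:counit}
Let $\E$ be presentably monoidal, $\I$ a source and $H:\I \lrar \coAlg(\E)_{\one/}$ a reduced functor. Then the counit $\Barc\Cobar H \lrar H$ is a strong $n$-equivalence for every $n$.
\end{pro}
\begin{proof}
Suppose first that $\E=\Fun(\E_0^\op,\cS)$, with Day convolution, for a small monoidal $\infty$-category $\E_0$. Then $\E$ is projectively generated by the representables. Take $\V=\E$ and let $\C$ be the $\V$-category generated by one object with endomorphisms $\one$, so that $\BiMod_\C \simeq \E$. By Lemma~\ref{l:bar} the counit factors as
$$ Q(\C_{GRH}) \lrar QRH \lrar H. $$
The first map is a strong $n$-equivalence by Lemmas~\ref{l:kleisli} and~\ref{l:strong}(2). For the second, note that joins of coaugmented coalgebras are computed as objectwise and fiberwise joins over $\one$. The fibers of a coaugmented coalgebra are nonempty, and a join of four nonempty spaces is $2$-connected. So after three joins with nonempty sets every coaugmented coalgebra becomes $3$-connected. By Theorem~\ref{t:connected}, we may apply Lemma~\ref{l:strong}(4) to $QR \lrar \mathrm{id}$ with $m=3$.

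In general, choose a small full monoidal subcategory $\E_0 \subseteq \E$ which contains the underlying objects of the values of $H$ and is closed under countable limits and colimits. Let $y:\E_0 \lrar \Fun(\E_0^\op,\cS)$ be the Yoneda embedding. Let $a:\Fun(\E_0^\op,\cS) \lrar \E$ be the colimit preserving monoidal extension of the inclusion. By the first case and Lemma~\ref{l:strong}(2), the map
$$ a\Barc\Cobar(yH) \lrar ayH \simeq H $$
is a strong $n$-equivalence. Now $y$ is monoidal and preserves totalizations, $a$ preserves geometric realizations, and the inclusion $ay$ preserves both. By (B2) we have
$$ a\Barc\Cobar(yH) \simeq a\Barc(y\Cobar H) \simeq \Barc\Cobar H, $$
compatibly with the maps to $H$.
\end{proof}

\begin{pro}\label{p:cobar}
Let $\B$ be presentably monoidal, $\K$ a pointed source and $\J=J^n(\K,\B_{/\one})$. The bar-cobar adjunction of $\E=\Exc^n(\K,\B)$ restricts to an adjunction $\Alg(\J) \rightleftarrows \coAlg(\J)$, whose right adjoint is fully faithful.
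\end{pro}
\begin{proof}
Since $\K$ is pointed, $\one$ is a zero object of $\J$. Hence $\Alg(\J)$ and $\coAlg(\J)$ are the full subcategories of $\Alg(\E)_{/\one}$ and $\coAlg(\E)_{\one/}$ on the objects with trivial value at $\ast$. Evaluation at $\ast$ commutes with $\Barc$ and $\Cobar$ by (B2), so the adjunction restricts.

Let $H \in \coAlg(\J)$. Proposition~\ref{p:counit}, applied to the reduced functor $H_\bullet:\cS^\fin \lrar \coAlg(\E)_{\one/}$, shows that $\Barc\Cobar(H_\bullet) \lrar H_\bullet$ is a strong $n$-equivalence. By Lemma~\ref{l:strong}(2), so is the underlying map of functors to $\E$. By (B2), applied to~\eqref{e:family}, this is the map $(\Barc\Cobar H)_\bullet \lrar H_\bullet$, whose source and target are $n$-excisive. It is therefore an equivalence. Evaluating at $\emptyset$ shows that the counit at $H$ is an equivalence.
\end{proof}

\subsection{The comparison theorem}\label{s:main}
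Let $\B=\BiMod_\C$, $\X=\Cat(\V)_{/\C}$ and $\J=J^n(\K,\B_{/\one})$. For a reduced functor $F:\K \lrar \X$, the composite $QF$ is a coalgebra in $\Fun(\K,\B)$ with value $\one$ at $\ast$. We may hence define
$$ Q_n(F)=P_n(QF) \in \coAlg(\J). $$

\begin{thm}\label{t:jets}
For every source $\K$ and every $n \geq 1$, the functor $Q_n:J^n(\K,\X) \lrar \coAlg(\J)$ is an equivalence.
\end{thm}
\begin{proof}
For reduced $F$ and $M \in \J$ we have a natural equivalence
\begin{equation}\label{e:underlying}
\Map_\J(Q_nF,M) \simeq \Map(F,\Lambda M),
\end{equation}
and $\Lambda M$ is a jet. The forgetful functor $\coAlg(\J) \lrar \J$ is conservative and creates colimits. It follows that $Q_n$ inverts the map from $F$ to its reflection in $J^n(\K,\X)$, and that it preserves colimits on $J^n(\K,\X)$. It therefore has a right adjoint $R_n:\coAlg(\J) \lrar J^n(\K,\X)$, and $\Map(Q_nF,H) \simeq \Map(F,R_nH)$ for all reduced $F$. We shall show that $Q_n$ is conservative on jets and that $R_n$ is fully faithful.

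Let $f$ be a map of jets inverted by $Q_n$, and let $F$ be any jet. For a pointed finite space $U$, the jet $F_U$ lifts to $\X_\ast$, and $\Omega^2F_U \simeq \Lambda(\Omega GF_U)$ by Lemma~\ref{l:shift}. Since $G$ preserves limits, $\Omega GF_U$ belongs to $\J$. By~\eqref{e:underlying}, $\Map(f,\Omega^2F_U)$ is an equivalence. Lemma~\ref{l:loops}, applied to $F_\bullet$, shows that $\Map(f,F)$ is an equivalence. Hence $f$ is an equivalence.

Next suppose that $\K$ is pointed. Then $J^n(\K,\X) \simeq J^n(\K,\X_\ast)$ and $\Alg(\J) \simeq J^n(\K,\Alg(\B)_{/\one})$. For $A \in \Alg(\J)$, Lemma~\ref{l:bar} and property (B2) for the functor $P_n$ identify $Q_n(\C_A)$ with the bar construction of $A$ in $\Exc^n(\K,\B)$. Consequently
$$ \Map(A,GR_nH) \simeq \Map(\C_A,R_nH) \simeq \Map(\Barc A,H), $$
so that $GR_n \simeq \Cobar$. The functor $\Cobar$ is fully faithful by Proposition~\ref{p:cobar}, and $G$ is fully faithful on jets by Lemma~\ref{l:kleisli}. So $R_n$ is fully faithful.

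Finally let $\K$ be arbitrary, let $u:\K_\ast \lrar \K$ be the projection, and write $Q_n' \dashv R_n'$ for the adjunction associated to $\K_\ast$. By \S\ref{s:monoidal} there is an equivalence $\theta:Q'_nu^* \simeq u^*Q_n$. We claim that its mate $u^*R_n \lrar R'_nu^*$ is an equivalence as well.

On jets in $\X$ and in $\B_{/\one}$, the functor $u^*$ is accessible and preserves limits, so it has a left adjoint $u_!$. Since $u^*$ is monoidal, the latter adjunction lifts to coalgebras, compatibly with the forgetful functors (apply~\cite[\S 7.3.2]{HA} to the opposite categories). By passing to left adjoints, the claim is equivalent to the invertibility of the other mate $u_!Q'_n \lrar Q_nu_!$ of $\theta$. This can be checked in $\J$. Passing back to right adjoints by means of~\eqref{e:underlying}, it becomes the evident fact that $u^*$ commutes with postcomposition by $\Lambda$.

It follows that $u^*$ sends the counit of $Q_n \dashv R_n$ to the counit of $Q'_n \dashv R'_n$, which is an equivalence by the pointed case. By Lemma~\ref{l:strong}(3), $u^*$ is conservative on $\J$. Hence $R_n$ is fully faithful.
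\end{proof}

\begin{rem}
For pointed $\K$ the inverse is given on mapping objects by a finite limit. If the jet $F$ corresponds to $H$, the proof shows that $GF \simeq \Cobar H$. By Proposition~\ref{p:nilpotent}, the underlying object of the latter is $\Tot_nH^{\otimes\bullet}$.
\end{rem}

\subsection{The cotangent complex and examples}\label{s:examples}

\begin{cor}\label{c:tangent}
The functor $G$ induces an equivalence $\T_\C\Cat(\V) \simeq \T_{\Map_\C}\BiMod_\C$. For every $\D \lrar \C$ it sends $\Sigma^\infty_+\D$ to $\Sigma^\infty_+(\C \otimes_\D \C)[-1]$. In particular, it sends $L_\C$ to $L_{\Map_\C}[-1]$.
\end{cor}
\begin{proof}
Take $\K=\cS^\fin_\ast$ and $n=1$. By Theorem~\ref{t:jets} and Corollary~\ref{c:An}, $Q_1$ gives an equivalence $\Sp(\X) \lrar \Sp(\B_{/\one})$. By~\eqref{e:underlying} its inverse is $\Sp(\Lambda)$. Passing to left adjoints in $\Omega^\infty\Sp(\Lambda) \simeq \Lambda\Omega^\infty$ gives $Q_1\Sigma^\infty_+\D \simeq \Sigma^\infty_+(\C \otimes_\D \C)$. Lemma~\ref{l:shift} gives $\Sp(\Lambda)\Sp(G) \simeq [-1]$, that is, $\Sp(G) \simeq Q_1[-1]$.
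\end{proof}

\begin{example}[Sharpness of the arity]\label{e:arity}
Let $n \geq 2$ and $\V=\Sp$, and let $\C$ be generated by one object with the sphere spectrum as endomorphisms. Let $\K$ be the $\infty$-category of finite spectra and put $N(x)=x \oplus \Sigma^{2-n}x^{\otimes n}$. Give $M=\one \oplus N \in \J$ the trivial coalgebra structure. The total fiber of the $n$-cube of counits is $P_n(N^{\otimes n}) \simeq x^{\otimes n}$. By~\eqref{e:stasheff}, the space of $\bA_n$-structures extending the underlying $\bA_{n-1}$-structure of $M$ is therefore $\Map(\Sigma^{n-2}N,x^{\otimes n})$. This space is not connected, because the projection onto the second summand is not null. So $\coAlg_{\bA_n}(\J) \lrar \coAlg_{\bA_{n-1}}(\J)$ is not an equivalence.
\end{example}

Finally, jets are unaffected by the usual completions of enriched categories.

\begin{cor}
Let $\U \subseteq \Cat(\V)$ be a reflective full subcategory containing $\C$, such that the reflection maps $\D \lrar \widehat{\D}$ are fully faithful. Then $J^n(\K,\U_{/\C})=J^n(\K,\X)$. Hence Theorem~\ref{t:A} holds with $\U$ in place of $\Cat(\V)$.
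\end{cor}
\begin{proof}
For $\D \in \X_\ast$ the loop object $\C \times_\D \C \simeq \C \times_{\widehat{\D}}\C$ belongs to $\U_{/\C}$. Given a jet $F$ and $x \in \K$, apply Lemma~\ref{l:loops} to $U \mapsto F(x \star U)$. It shows that $F(x)$ is local with respect to all reflection maps over $\C$, and so belongs to $\U_{/\C}$.
\end{proof}

This applies to stable $\infty$-categories, and to idempotent complete ones, inside $\Cat(\Sp)$; see~\cite[\S 4]{BGT}. It thus extends the description of their tangent categories in~\cite{HNS} to all orders.

\end{document}
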